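\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\def\im{\mathrm{im}\,}
\def\Re{\mathrm{Re}}
\def\dv{\mathrm{dv}}

\begin{document}
\title{Generic eigenspinors have no zeros: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hermann has shown that on a closed connected spin manifold of dimension
$2$ or $3$ the non-harmonic Dirac eigenspinors of a generic metric have
no zeros. We give a short proof, which works in every dimension $n\geq2$
and in every conformal class. It rests on the Sard--Smale theorem, the
leading singularity of Green's function, and the fact that an even
self-map of a sphere has even degree.
\end{abstract}

\maketitle

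\tableofcontents

\section{Introduction}

Eigenspinors of the Dirac operator can have zeros. This happens whenever
the multiplicity of an eigenvalue exceeds the rank of the spinor bundle,
for instance on round spheres. On the other hand, the real rank of the
spinor bundle is larger than the dimension of the manifold, so one
expects the zeros to disappear after a small change of the metric.
Hermann confirmed this for nonzero eigenvalues in dimensions $2$ and $3$
(see \cite{hermann:12}, \cite{hermann:14}). We give a short proof of his
theorem, which also removes the restriction on the dimension.

Let $M$ be a closed spin manifold with a fixed orientation and spin
structure. We write $R(M)$ for the space of smooth Riemannian metrics
on~$M$, and $[g]$ and $D^g$ for the conformal class and the Dirac
operator of $g\in R(M)$. As in \cite{hermann:14}, $N(M)$ is the set of
metrics for which no eigenspinor has a zero, and $N^*(M)$ is the set of
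metrics for which no eigenspinor with nonzero eigenvalue has a zero.

\begin{theorem}
\label{main_theorem}
Let $M$ be a closed connected spin manifold of dimension $n\geq2$, and
give $R(M)$ the $C^k$-topology, where $1\leq k\leq\infty$.
\begin{enumerate}
\item The set $N^*(M)$ is residual in $R(M)$, and for every $g\in R(M)$
the set $N^*(M)\cap[g]$ is residual in $[g]$.
\item If $n=3$, or more generally $n\equiv3,5,6,7\bmod8$, then $N(M)$ is
residual in $R(M)$.
\end{enumerate}
\end{theorem}

Here residual means containing a countable intersection of open dense
sets. For $n\in\{2,3\}$ this is the main theorem of \cite{hermann:14}
together with the refinements stated there. We are not aware of another
proof, or of an earlier result for $n\geq4$. Examples in
\cite{hermann:14} show that (2) can fail if $n=2$ or $n\equiv0\bmod4$.

Hermann follows the scheme of Uhlenbeck \cite{uhlenbeck:76} and proves
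that a family of eigenspinors parametrized by conformal factors is
transverse to the zero section. For this he uses Dahl's theorem on
generic simplicity of the eigenvalues \cite{dahl:03}, two terms of the
expansion of Green's function, an induction over all Taylor coefficients
of an eigenspinor at a zero, and Aronszajn's unique continuation
theorem. The induction is carried out separately for $n=2$ and $n=3$,
and he points out an obstacle to it for $n\geq4$.

We keep his starting point, which is to deform the metric conformally
and to express the variation of an eigenspinor $\psi$ by Green's
function. But we do not prove transversality. Even without it, the
Sard--Smale theorem says that for a generic conformal factor every
variation of $\psi$ at a zero $p$ lies in the image of
$P:=\nabla\psi(p)$. The leading term of Green's function then gives
\begin{displaymath}
x\cdot Px\in\im P\quad\textrm{for all }x\in T_pM,
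\end{displaymath}
and a parity argument shows that this forces $P=0$. So all variations
vanish at $p$. Since Green's function is invertible near its pole,
$\psi$ vanishes near $p$. The zero set is therefore open and closed,
hence empty. None of the four ingredients listed above is needed.

In Section~\ref{prelim_section} we fix the notation and prove two
topological lemmas. Section~\ref{green_section} treats Green's function,
and Section~\ref{zero_section} contains the proof of
Theorem~\ref{main_theorem}. No result of \cite{hermann:12} or
\cite{hermann:14} is used.

\section{Preliminaries}
\label{prelim_section}

\subsection{Facts from spin geometry}

From now on $M$ is a closed connected spin manifold of dimension
$n\geq2$. For $g\in R(M)$ let $\Sigma^gM$ be the complex spinor bundle,
with its Hermitian product $\langle.,.\rangle$ and its connection
$\nabla$ (see \cite{lawson.michelsohn:89}). We regard the fibers as real
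Euclidean spaces with the scalar product $\Re\langle.,.\rangle$. For
$x\in T_pM$ and $b\in\Sigma^g_pM$, Clifford multiplication satisfies
\begin{equation}
\label{clifford}
|x\cdot b|=|x|\,|b|,\qquad \Re\langle x\cdot b,b\rangle=0.
\end{equation}

For a second metric $h$ there is a bundle isomorphism
$\Sigma^gM\to\Sigma^hM$ which is unitary on $L^2$-sections and which
turns $D^h$ into a first order operator $D^{g,h}$ on $\Sigma^gM$
(see \cite{bourguignon.gauduchon:92}, \cite{maier:97}). It preserves
eigenvalues and zero sets of eigenspinors. We have $D^{g,g}=D^g$, and
the coefficients of $D^{g,h}$ are continuous functions of the $1$-jet
of~$h$. For $h=e^{-4u}g$ with $u\in C^\infty(M,\mR)$, the conformal
covariance of the Dirac operator (see \cite{hitchin:74}) says that
$D^{g,h}$ equals
\begin{equation}
\label{conformal}
D_u:=e^uD^ge^u.
\end{equation}

The following result is due to Maier \cite{maier:97} for $n=3$ and to
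Ammann, Dahl and Humbert \cite{ammann.dahl.humbert:09} in general. As in
\cite{hermann:14}, it serves only to pass from $N^*(M)$ to $N(M)$.

\begin{theorem}
\label{no_kernel}
If $n\equiv3,5,6,7\bmod8$, then the set of $g\in R(M)$ with
$\ker D^g=\{0\}$ is open in the $C^1$-topology and dense in the
$C^\infty$-topology.
\end{theorem}

\subsection{Facts from differential topology}

The Sard--Smale theorem \cite{smale:65} states that the critical values
of a smooth Fredholm map between second countable Banach manifolds form
a meager set. The next lemma is a consequence of it. The idea goes back
to Mather \cite{mather:73}, and for finitely many parameters the
statement is contained in the work of Ichiki \cite{ichiki:18}.

\begin{lemma}
\label{sard_lemma}
Let $V$ be an open subset of a separable real Hilbert space $\cH$, and
let $(\psi_u)_{u\in V}$ be sections of $\Sigma^gM$ such that
$(u,y)\mapsto\psi_u(y)$ is smooth. Then for all $u$ outside a meager
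subset of $V$, all zeros $p$ of $\psi_u$ and all $f\in\cH$ we have
\begin{displaymath}
\frac{d}{dt}\Big|_{t=0}\psi_{u+tf}(p)\in
\{\nabla_x\psi_u\,|\,x\in T_pM\}.
\end{displaymath}
\end{lemma}

\begin{proof}
Cover $M$ by finitely many open sets $U$ over which the bundle is
trivial. Over each $U$ the family is a smooth map
$\Psi=(\Psi^1,\dots,\Psi^r)\colon V\times U\to\mR^r$. For
$I\subset\{1,\dots,r\}$ let $Z_I\subset V\times U$ be the set where the
functions $\Psi^i$, $i\in I$, vanish and have linearly independent
differentials. This is a submanifold of codimension $|I|$, so the
projection $Z_I\to V$ is a Fredholm map. All $u$ outside a meager set
are regular values of all these projections.

Let $u$ be such a value and let $\Psi(u,p)=0$. Choose $I$ such that the
$d\Psi^i$, $i\in I$, form a basis of the span of
$d\Psi^1,\dots,d\Psi^r$ at $(u,p)$. Then $(u,p)\in Z_I$, and the tangent
space of $Z_I$ at this point is $\ker d\Psi$. It projects onto $\cH$, so
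for every $f$ there is $x\in T_pM$ with $d\Psi(f,x)=0$. This is the
assertion, because at a zero the derivative in a trivialization agrees
with the covariant derivative.
\end{proof}

The proof of the second lemma is a classical parity argument. Compare
the existence of real eigenvectors of quadratic maps
\cite{kaplan.yorke:79}.

\begin{lemma}
\label{parity_lemma}
Let $P\colon T_pM\to\Sigma^g_pM$ be a real linear map such that
$x\cdot Px\in\im P$ for all $x\in T_pM$. Then $P=0$.
\end{lemma}

\begin{proof}
Suppose that $B:=\im P$ is not zero. Let $S$ be its unit sphere, and let
$\sigma\colon B\to T_pM$ be a linear right inverse of $P$. The
hypothesis with $x=\sigma(b)$ gives $\sigma(b)\cdot b\in B$ for all
$b\in B$. By (\ref{clifford}) we obtain a smooth map
\begin{displaymath}
q\colon S\to S,\qquad q(b):=\frac{\sigma(b)\cdot b}{|\sigma(b)|},
\end{displaymath}
with $q(b)\perp b$. Hence $\dim B\geq2$, and
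$(\cos\theta)b+(\sin\theta)q(b)$, $0\leq\theta\leq\pi/2$, is a homotopy
from the identity to $q$. So $q$ has odd degree. But $q(-b)=q(b)$, so
the preimages of a regular value come in pairs and $q$ has even degree.
This is a contradiction.
\end{proof}

\section{The singularity of Green's function}
\label{green_section}

Fix $g\in R(M)$, $u\in C^\infty(M,\mR)$ and $\lambda\in\mR$. Let $\Pi$
be the $L^2$-orthogonal projection onto $E:=\ker(D_u-\lambda)$. Let $Q$
be the operator which is zero on $E$ and inverts $D_u-\lambda$ on
$E^\perp$, so that
\begin{equation}
\label{green_operator}
Q(D_u-\lambda)=1-\Pi.
\end{equation}
Green's function of $D_u-\lambda$ is the Schwartz kernel
$G(p,y)\colon\Sigma^g_yM\to\Sigma^g_pM$ of $Q$ with respect to the
volume element $\dv^g$.

We use two textbook facts (see \cite{taylor:96}, Chapter~7,
Sections 2, 4 and~10). First, $Q$ is a parametrix of the elliptic
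operator $D_u-\lambda$. It is therefore pseudodifferential of order
$-1$, its kernel is smooth off the diagonal, and in a chart its symbol
is the inverse of the principal symbol of $D_u$ modulo symbols of order
$-2$. Second, the Fourier transform of a symbol on $\mR^n$ of order
$m\in(-n,0)$ is a locally integrable function which is $O(|x|^{-n-m})$
as $x\to0$.

Near a point $p$ we use normal coordinates $x\in T_pM$, and we identify
the fibers of $\Sigma^gM$ with $\Sigma^g_pM$ by radial parallel
transport.

\begin{lemma}
\label{green_lemma}
There is a real constant $c>0$ such that, as $x\to0$,
\begin{displaymath}
G(p,x)=c\,|x|^{-n}\,x\cdot{}+O(|x|^{3/2-n}).
\end{displaymath}
In particular $G(p,.)$ is integrable, and $G(p,y)$ is invertible for all
$y\neq p$ close to $p$.
\end{lemma}

\begin{proof}
Let $a(\xi)$ be the symbol of $Q$ at $p$. Up to a smooth term and a
volume factor $1+O(|x|^2)$, the kernel $G(p,x)$ is the inverse Fourier
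transform of $a$ evaluated at $-x$. The principal symbol of $D_u$ at $p$
is $e^{2u(p)}\,i\xi\cdot{}$, so
\begin{displaymath}
a(\xi)=e^{-2u(p)}(i\xi\cdot{})^{-1}+a_0(\xi)+a_1(\xi),
\end{displaymath}
where $a_0$ is integrable with compact support and $a_1$ is a symbol of
order $-2$, hence also of order $-3/2$. The inverse Fourier transform of
$(i\xi\cdot{})^{-1}$ is the fundamental solution
$-\omega^{-1}|x|^{-n}x\cdot{}$ of the Euclidean Dirac operator, where
$\omega$ is the volume of $S^{n-1}$. The contribution of $a_0$ is
bounded and that of $a_1$ is $O(|x|^{3/2-n})$. This proves the formula
with $c=e^{-2u(p)}/\omega$. Invertibility follows because
$x\cdot{}$ is $|x|$ times an isometry.
\end{proof}

\begin{proposition}
\label{key_prop}
Let $\psi$ be a smooth spinor with $\psi(p)=0$, and define
$P\colon T_pM\to\Sigma^g_pM$ by $Px:=\nabla_x\psi$. If
$G(p,y)\psi(y)\in\im P$ for all $y\neq p$, then $\psi$ vanishes in a
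neighborhood of $p$.
\end{proposition}

\begin{proof}
Let $x\in T_pM$ be a unit vector. Since $\psi(sx)=sPx+O(s^2)$,
Lemma~\ref{green_lemma} gives
\begin{displaymath}
c\,x\cdot Px=\lim_{s\searrow0}s^{n-2}G(p,sx)\psi(sx)\in\im P.
\end{displaymath}
By Lemma~\ref{parity_lemma} we have $P=0$. The hypothesis now reads
$G(p,y)\psi(y)=0$ for all $y\neq p$, and $G(p,y)$ is invertible for $y$
close to~$p$.
\end{proof}

\section{Zeros of eigenspinors}
\label{zero_section}

\subsection{Reduction to a density statement}

We will deduce Theorem~\ref{main_theorem} from the following statement.

\begin{theorem}
\label{density_theorem}
Every $g\in R(M)$ is a $C^\infty$-limit of metrics in $N^*(M)\cap[g]$.
\end{theorem}

For a compact set $K\subset\mR$ let $N_K(M)$ be the set of metrics for
which no eigenspinor with eigenvalue in $K$ has a zero.

\begin{lemma}
\label{open_lemma}
The set $N_K(M)$ is open in the $C^1$-topology.
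\end{lemma}

\begin{proof}
Let $g_i\to g$ in $C^1$ with $g_i\notin N_K(M)$. Choose $\mu_i\in K$,
$p_i\in M$ and $\psi_i$ with $D^{g,g_i}\psi_i=\mu_i\psi_i$,
$\psi_i(p_i)=0$ and $\max|\psi_i|=1$. Fix $r\in(n,\infty)$. The norm
$\varepsilon_i$ of $D^{g,g_i}-D^g\colon W^{1,r}\to L^r$ tends to zero.
The elliptic estimate for $D^g$ gives
\begin{displaymath}
\|\psi_i\|_{W^{1,r}}
\leq C\big(\|D^g\psi_i\|_{L^r}+\|\psi_i\|_{L^r}\big)
\leq C\varepsilon_i\|\psi_i\|_{W^{1,r}}+C',
\end{displaymath}
so $(\psi_i)$ is bounded in $W^{1,r}$, which embeds compactly in $C^0$.
Along a subsequence $\psi_i\to\psi$ uniformly, $\mu_i\to\mu\in K$ and
$p_i\to p$. Then $D^g\psi=\mu\psi$ holds weakly, so $\psi$ is smooth.
Since $\max|\psi|=1$ and $\psi(p)=0$, we get $g\notin N_K(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}, assuming
Theorem \ref{density_theorem}]
The set $N^*(M)$ is the intersection of the sets $N_{K_m}(M)$, where
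$K_m:=\{\mu\in\mR\,|\,1/m\leq|\mu|\leq m\}$ and $m=1,2,\dots$. In every
$C^k$-topology these sets are open by Lemma~\ref{open_lemma}. By
Theorem~\ref{density_theorem} they meet each conformal class in a dense
subset, so they are also dense in $R(M)$. This proves (1). Part (2)
follows from (1) and Theorem~\ref{no_kernel}, since $N(M)$ contains
every $g\in N^*(M)$ with $\ker D^g=\{0\}$.
\end{proof}

\subsection{Conformal deformations}

Fix $g\in R(M)$, and let $\Delta\geq0$ be its Laplacian on functions. We
take the conformal factors from the separable Hilbert space
$\cH:=e^{-\Delta}L^2(M,\mR)$, normed so that $e^{-\Delta}$ is an
isometry. It embeds continuously in $C^\infty(M,\mR)$. It is dense in
$C^0(M,\mR)$, because it contains all eigenfunctions of $\Delta$.

For $u\in\cH$ we list the nonzero eigenvalues of $D_u$ with
multiplicity,
\begin{displaymath}
\dots\leq\lambda_{-2}(u)\leq\lambda_{-1}(u)<0<
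\lambda_1(u)\leq\lambda_2(u)\leq\dots\,.
\end{displaymath}
As an operator between Sobolev spaces $H^{s+1}\to H^s$, $D_u$ depends
smoothly on $u$. Hence the total multiplicity of the eigenvalues in a
bounded interval whose endpoints are not eigenvalues is locally constant
in $u$ (see \cite{kato:95}, Chapter~IV, \S3). Moreover
$\ker D_u=e^{-u}\ker D^g$ has constant dimension. It follows that each
$\lambda_j$ is continuous and that its multiplicity is upper
semicontinuous.

The first assertion of the next lemma replaces generic simplicity. The
observation behind it is also the first step in \cite{dahl:03}. The
second assertion is the variation formula on which \cite{hermann:14} is
based.

\begin{lemma}
\label{family_lemma}
Let $j\in\mZ\setminus\{0\}$. Some open dense subset of $\cH$ is a
countable union of open sets $V$, each of which carries a smooth family
$(\psi_u)_{u\in V}$ of eigenspinors of $D_u$ for $\lambda_j(u)$ with the
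following properties. Let $u\in V$ and $\lambda:=\lambda_j(u)$.
\begin{enumerate}
\item All eigenspinors of $D_u$ for $\lambda$ have the same zero set.
\item If $\psi_u(p)=0$ and $G$ is Green's function of $D_u-\lambda$,
then for all $f\in\cH$
\begin{displaymath}
\frac{d}{dt}\Big|_{t=0}\psi_{u+tf}(p)
=-2\lambda\int_M f(y)\,G(p,y)\psi_u(y)\,\dv^g(y).
\end{displaymath}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_u$ be the eigenspace for $\lambda_j(u)$. The set of points near
which $\dim E_u$ is constant is open. It is also dense, since by upper
semicontinuity it contains every point at which $\dim E_u$ attains its
minimum over some open set. Let $u_0$ be in this set, and let $\Gamma$
be a small circle around $\lambda_j(u_0)$. For $u$ in a neighborhood $V$
of $u_0$ the spectral projection
\begin{displaymath}
\Pi_u:=\frac{1}{2\pi i}\oint_\Gamma(z-D_u)^{-1}\,dz
\end{displaymath}
has rank $\dim E_{u_0}=\dim E_u$ and its image contains $E_u$. So it is
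the orthogonal projection onto $E_u$. By the formula it depends smoothly
on $u$ as an operator on every $H^s$. Choose
$\varphi_0\in E_{u_0}\setminus\{0\}$, put $\psi_u:=\Pi_u\varphi_0$, and
shrink $V$ so that no $\psi_u$ is identically zero. Then $\psi_u(y)$ is
smooth in $(u,y)$ by Sobolev embedding, and
$\lambda_j(u)=(D_u\psi_u,\psi_u)_{L^2}/\|\psi_u\|^2_{L^2}$ is smooth
on~$V$. Since $\cH$ is separable, countably many such $V$ suffice.

Let $u\in V$ and $f\in\cH$, let $\varphi_t\in E_{u+tf}$ be a smooth
curve with $\varphi:=\varphi_0\neq0$ now denoting its initial value,
and write $\dot\varphi$ and $\dot\lambda$ for the derivatives of
$\varphi_t$ and $\lambda_j(u+tf)$ at $t=0$. By (\ref{conformal}) the
derivative of $D_{u+tf}$ is $fD_u+D_uf$. Differentiating the eigenvalue
equation therefore gives
\begin{equation}
\label{variation}
(D_u-\lambda)(\dot\varphi+f\varphi)=(\dot\lambda-2\lambda f)\varphi.
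\end{equation}
The left hand side is $L^2$-orthogonal to $\varphi$, so
\begin{displaymath}
\int_M f\,\frac{|\varphi|^2}{\|\varphi\|_{L^2}^2}\,\dv^g
=\frac{\dot\lambda}{2\lambda}.
\end{displaymath}
Every $\varphi\in E_u\setminus\{0\}$ occurs here, as the initial value
of the curve $\Pi_{u+tf}\varphi$, and the right hand side does not
depend on $\varphi$. As $\cH$ is dense in $C^0(M,\mR)$, the function
$|\varphi|^2/\|\varphi\|_{L^2}^2$ does not depend on $\varphi$ either.
This proves~(1).

For (2) take $\varphi_t:=\psi_{u+tf}$ and apply the operator $Q$ from
(\ref{green_operator}) to (\ref{variation}). Since $Q\varphi=0$, we
obtain
\begin{displaymath}
\dot\varphi+f\varphi+2\lambda Q(f\varphi)\in E_u.
\end{displaymath}
If $\varphi(p)=0$, then by (1) all elements of $E_u$ vanish at $p$.
Hence $\dot\varphi(p)=-2\lambda Q(f\varphi)(p)$, which is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{density_theorem}]
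Apply Lemma~\ref{sard_lemma} to each of the countably many families
which Lemma~\ref{family_lemma} provides for $j\in\mZ\setminus\{0\}$.
We obtain a residual set $\mathcal G\subset\cH$ such that, for every
$u\in\mathcal G$ and every $j$, the point $u$ lies in one of the sets
$V$ belonging to $j$ and the conclusion of Lemma~\ref{sard_lemma} holds
at~$u$.

Fix such $u$ and $j$, and let $\psi:=\psi_u$ be the corresponding
eigenspinor. Let $p$ be a zero of $\psi$ and put $Px:=\nabla_x\psi$ for
$x\in T_pM$. Since $\lambda_j(u)\neq0$, Lemmas \ref{sard_lemma} and
\ref{family_lemma}\,(2) give
\begin{displaymath}
\int_M f(y)\,G(p,y)\psi(y)\,\dv^g(y)\in\im P
\quad\textrm{for all }f\in\cH.
\end{displaymath}
The component of $G(p,.)\psi$ orthogonal to $\im P$ is thus an
integrable function whose integral against every $f$ in a dense subspace
of $C^0(M,\mR)$ is zero. It is continuous away from $p$, so
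$G(p,y)\psi(y)\in\im P$ for all $y\neq p$. By
Proposition~\ref{key_prop}, $\psi$ vanishes near $p$.

The zero set of $\psi$ is therefore open and closed. Since $M$ is
connected and $\psi$ is not identically zero, it is empty. By
Lemma~\ref{family_lemma}\,(1), no eigenspinor for $\lambda_j(u)$ has a
zero. This holds for all $j$, so $e^{-4u}g\in N^*(M)$ for all
$u\in\mathcal G$. By Baire's theorem $\mathcal G$ contains a sequence
$u_i$ tending to $0$ in $\cH$, and then $e^{-4u_i}g\to g$ in the
$C^\infty$-topology.
\end{proof}

\end{document}
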